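\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\allowdisplaybreaks

\begin{document}

\title{\bf\large Three-Dimensional Stability of Plane Flow past an Infinite Cylinder:\\ Normal Modes, Variational Inequalities and Weak Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study steady plane Navier-Stokes flows past an infinite cylinder under three-dimensional perturbations of finite energy. At any Reynolds number we prove that the absence of unstable and neutral normal modes implies nonlinear asymptotic stability in $L^2$, even for weak solutions. Apart from the steady plane mode, this condition is also necessary for our stability estimate. The main tool is a variational inequality for the linearized system which holds uniformly in the spanwise wavenumber and in the closed right half plane, although the wake is a critical perturbation of arbitrary size. As an application, the Finn-Smith flow at small Reynolds number $r$ is shown to be stable under all three-dimensional perturbations with energy at most $c/r$.
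\end{abstract}

\section{Introduction}\label{S1}

The flow of a viscous fluid past an infinite cylinder is described by the Navier-Stokes system
$$u_t-\Delta u+u\cdot\nabla u+\nabla p=0,\;\;\Div u=0\ \text{ in }\Omega,\quad u|_{\partial\Omega}=0,\quad u\to e_1\ \text{ as }|x|\to\infty .$$
Here $\Omega=D\times\R$, with points $(x,z)$, and $D=\R^2\setminus K$ is a smooth exterior domain. The origin is an interior point of the compact cross section $K$. The viscosity and the speed at infinity equal $1$, so the Reynolds number is the diameter of $K$. The classical steady states are plane flows $U=(U_1,U_2,0)(x)$ which are \emph{physically reasonable}, {\em i.e.}, $W:=U-e_1=O(|x|^{-1/4-\epsilon})$ for some $\epsilon>0$. By Sazonov \cite{Saz99}, this class contains every steady plane solution with finite Dirichlet integral.

A disturbance of such a flow need not be plane. With $u=U+v$ we are led to the problem
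\begin{equation}\label{NS}
\begin{gathered}
v_t-\Delta v+U\cdot\nabla v+v\cdot\nabla U+v\cdot\nabla v+\nabla q=0,\quad\Div v=0\ \text{ in }\Omega,\\
v|_{\partial\Omega}=0,\quad v(0)=v_0 .
\end{gathered}
\end{equation}
In practice its stability is decided by computing normal modes $e^{\lambda t+ikz}v(x)$, see {\em e.g.} \cite{NE}. With $\nabla_k=(\partial_1,\partial_2,ik)$ and $\Div_k=\nabla_k\cdot$ they solve
\begin{equation}\label{EV}
\begin{gathered}
(\lambda+k^2-\Delta)v+U\cdot\nabla_k v+v\cdot\nabla U+\nabla_kq=0,\quad \Div_kv=0\ \text{ in }D,\\
v|_{\partial D}=0 .
\end{gathered}
\end{equation}
The flow is declared stable if it satisfies the following condition.
\begin{itemize}
\item[\bf (S)] For all $k\in\R$ and $\Re\lambda\ge0$, problem \eqref{EV} has no weak solution $v\ne0$ in $H^1_0(D)$. For $(\lambda,k)=(0,0)$ the $H^1$ condition is replaced by $\int(|\xi_1|+|\xi|^2)|\hat v|^2\,{\rm d}\xi<\infty$.
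\end{itemize}

Our aim is to justify this criterion. There are three obstacles. First, there is no spectral gap, since the essential spectrum touches the imaginary axis at $\lambda=0$, $k=0$. Second, the wake decays only like $x_1^{-1/2}$ in a parabolic region, and not at all in $z$. Thus Hardy's inequality $\|Wv\|_{L^2}\le C\|\nabla v\|_{L^2}$ is not available, however small the Reynolds number. Third, the wake has exactly the scaling of the Oseen operator. At a general Reynolds number it is neither a small nor a compact perturbation.

Much more is known for a bounded body in $\R^3$. Small steady flows are stable by Heywood \cite{Hey}, Borchers and Miyakawa \cite{BM95} and Shibata \cite{Shi}. For large flows, criteria in terms of eigenvalues were studied by Sazonov \cite{Saz95}, Deuring and Neustupa \cite{DN} and Neustupa \cite{Neu}. In that setting the wake is subcritical.

For the cylinder, Finn and Smith \cite{FS} constructed a steady plane flow at small Reynolds numbers; Korobkov and Ren \cite{KR} proved that it is unique among flows with finite Dirichlet integral. Its stability remained open until Maekawa \cite{Mae} established it for \emph{plane} perturbations that are small in a weighted $L^\infty$ norm. Recently Watanabe \cite{Wat} treated forced flows in the whole plane, without obstacle, for which $W$ is small in weak $L^3$. He obtained stability under small plane $L^2$ perturbations. We know of no earlier stability theorem for these flows past a cylinder that admits perturbations depending on $z$, or that dispenses with a small Reynolds number.

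Our first main result holds at every Reynolds number. Weak solutions and the strong energy inequality are defined in Subsect.~\ref{S2.3}.

\begin{thm}\label{T1}
Let $U$ be a physically reasonable flow satisfying {\rm(S)}. Then there are $\varepsilon,C>0$ such that the following holds for every $v_0\in L^2_\sigma(\Omega)$ with $\|v_0\|_{L^2}\le\varepsilon$.

(i) Problem \eqref{NS} has a global weak solution such that
\begin{equation}\label{stab}
\sup_{t\ge0}\|v(t)\|_{L^2}^2+\int_0^\infty\|\nabla v\|_{L^2}^2\dt\le C\|v_0\|_{L^2}^2
\end{equation}
and $\|v(t)\|_{L^2}\to0$ as $t\to\infty$. If also $v_0\in L^1(\R;L^2(D))$, then $\|v(t)\|_{L^2}=O(t^{-1/4})$.

(ii) Every weak solution satisfying the strong energy inequality has these properties.
\end{thm}

Except at the point $(\lambda,k)=(0,0)$, the hypothesis cannot be weakened.

\begin{prop}\label{P-nec}
Suppose that for every sufficiently small $v_0\in L^2_\sigma(\Omega)$ some weak solution satisfies \eqref{stab} with a fixed $C$. Then \eqref{EV} has no nontrivial solution in $H^1_0(D)$ for $\Re\lambda\ge0$, $(\lambda,k)\ne(0,0)$.
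\end{prop}

The second main result needs no spectral hypothesis. To state it we keep the cylinder fixed and vary the speed.

\begin{thm}\label{T2}
Let $K_0$ be a smooth cross section, and let $U^r$ be the Finn-Smith flow past $K_0$ with viscosity $1$ and velocity $re_1$ at infinity. There are $r_0,c,C>0$, depending only on $K_0$, such that for $0<r\le r_0$ the flow $U^r$ satisfies {\rm(S)}, and the conclusions of Theorem \ref{T1} hold whenever
$$\|v_0\|_{L^2}^2\le c/r .$$
\end{thm}

In particular, the flow recovers from a three-dimensional disturbance of any prescribed energy once the Reynolds number is small enough. We do not treat arbitrarily large disturbances at a fixed Reynolds number. At large Reynolds numbers the existence of $U$ and the validity of (S) are hypotheses of Theorem \ref{T1}.

Theorem \ref{T1} rests on the variational inequality
\begin{equation}\label{VI}
\|v\|_{\lambda,k}\le C\sup_{\varphi\ne0}\frac{|a(v,\varphi)|}{\|\varphi\|_{\lambda,k}},\qquad
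\|v\|_{\lambda,k}^2=\int_{\R^2}\big(|\lambda+i\xi_1|+|\xi|^2+k^2\big)|\hat v|^2\,{\rm d}\xi ,
\end{equation}
where $a$ is the form of \eqref{EV}, the fields $v,\varphi$ are solenoidal and vanish on $K$, and $C$ is independent of $\Re\lambda\geq0$ and $k$; see Theorem \ref{T-VI}. Near the obstacle we argue by cut off, compactness and uniqueness. This is the method used for variational inequalities of the exterior Stokes system by Borchers and Miyakawa \cite{BM90}, Kozono and Sohr \cite{KS} and, in weighted spaces, Farwig and Tsuda \cite{FT}.

The wake needs a second argument. Incompressibility makes its effect small except at distances $x_1\sim(\Re\lambda+|\lambda|^2+k^2)^{-1}$. On that scale the problem converges to a parabolic equation in which $x_1$ is the time variable, and forward uniqueness replaces smallness. From \eqref{VI} we deduce space-time estimates of Kato's smoothing type \cite{Kato}. A space-time $L^2$ bound for $Wv$, with $W$ small in weak $L^3$, is also the basis of the stability proof in \cite{Wat}.

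Sect.~\ref{S2} collects the properties of the wake, the function spaces, a solenoidal cut off operator and the linearized operator. In Sect.~\ref{S3} we analyze the far wake (Subsect.~\ref{S3.1}), prove \eqref{VI} (Subsect.~\ref{S3.2}), derive the linear estimates (Subsect.~\ref{S3.3}) and prove Theorem \ref{T1} (Subsect.~\ref{S3.4}). Theorem \ref{T2} and Proposition \ref{P-nec} follow in Subsect.~\ref{S3.5}.

\section{Preliminaries}\label{S2}

\subsection{The wake and basic function spaces}\label{S2.1}

{\bf Notation:} We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2$, and $\|\cdot\|_p$, $\|\cdot\|_{p,q}$ for the norms of $L^p$ and of the Lorentz space $L^{p,q}$. The Fourier transform is unitary, and $B_R\subset\R^2$ is the disc of radius $R$ about $0$. Functions on $D$ or $\Omega$ are extended by zero. Vector fields have three components, $\varphi'=(\varphi_1,\varphi_2)$, and $(f\otimes g)_{jl}=f_jg_l$. Finally, $\|Wv\|$ means $\|\,|W|\,|v|\,\|$.

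\medskip\noindent
{\bf The wake:} Let
$$G(x)=x_1^{-1/2}e^{-x_2^2/(4x_1)}\ \text{ for }x_1>0,\qquad G(x)=0\ \text{ for }x_1\le0 .$$
Then, for $x_1,\kappa>0$,
\begin{equation}\label{G}
G(\kappa^{-2}x_1,\kappa^{-1}x_2)=\kappa G(x),\qquad\int_\R G^p\dx_2=C_p\,x_1^{(1-p)/2},
\end{equation}
and $G\in L^{3,\infty}(\R^2)$. Let $E=(E_{ab})$ be the fundamental tensor of the plane Oseen system $-\Delta w+\partial_1w+\nabla q=f$, $\Div w=0$. Its expression by Bessel functions, see \cite[Sect.~VII.3]{Gal}, gives
\begin{equation}\label{E}
\begin{gathered}
E=(4\pi)^{-1/2}G\,e_1\otimes e_1+O(|x|^{-1})\quad\text{as }|x|\to\infty,\\
E_{11}\in L^{3,\infty},\qquad E_{12}=E_{21},\,E_{22}\in L^p\quad(2<p<\infty),\\
\partial_2E_{11}\in L^{3/2,\infty}\cap L^q\quad(\tfrac32<q<2),\\
\partial_jE_{ab}\in L^q\quad(1<q<2)\quad\text{for all other }j,a,b .
\end{gathered}
\end{equation}
We use two classical results on steady flows.

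\begin{thm}\label{T-steady}
(i) {\rm(\cite{Smith}, \cite[Sect.~XII.8]{Gal})} For a physically reasonable flow there is $m_0\in\R^2$ such that $W'=Em_0+O(|x|^{-1+\epsilon})$ as $|x|\to\infty$, for every $\epsilon>0$.

(ii) {\rm(\cite{FS}, see also \cite{KR})} Let $K=rK_0$ and $\ell=|\log r|$. There are $r_1,M>0$, depending only on $K_0$, such that for $0<r\le r_1$ there is a steady plane flow with
\begin{equation}\label{FSbound}
|W(x)|\le\frac M\ell\log\frac2{|x|}\ \ (x\in D,\ |x|\le1),\qquad|W(x)|\le\frac M\ell|x|^{-1/2}\ \ (|x|>1).
\end{equation}
\end{thm}

The Finn-Smith flow of Theorem \ref{T2} is $U^r(x)=rU(rx)$ with $U$ as in (ii). By (i) and \eqref{E}, every physically reasonable flow satisfies, with some $\gamma\in\R$,
\begin{equation}\label{W}
W\in L^\infty\cap L^{3,\infty},\qquad W\to0\ \text{ as }|x|\to\infty,\qquad W-\gamma Ge_1\in L^3(D).
\end{equation}
No restriction is imposed on the size of $\gamma$.

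\medskip\noindent
{\bf Spaces adapted to the Oseen symbol:} Throughout, $\lambda=\sigma+i\tau$ with $\sigma\ge0$, and $k\in\R$. Put
$$m(\xi)=|\lambda+i\xi_1|+|\xi|^2+k^2,\qquad s=|\xi_1+\tau|,\qquad\kappa=(\sigma+\tau^2+k^2)^{1/2}.$$
Let $X=X_{\lambda,k}$ be the Hilbert space of fields $v$ on $\R^2$ such that $\hat v$ is a function, $\|v\|_{\lambda,k}=\|m^{1/2}\hat v\|<\infty$ and $\Div_kv=0$. Further let
$$V=V_{\lambda,k}=\{v\in X:\ v=0\text{ on }K\}.$$

\begin{lem}\label{L-emb}
(i) With absolute constants,
\begin{equation}\label{emb}
\|\nabla_kv\|+\|v\|_{6,2}\le C\|v\|_{\lambda,k},\qquad\|wv\|\le C\|w\|_{3,\infty}\|v\|_{\lambda,k}.
\end{equation}
In particular $\|v\|_6\le C\|v\|_{\lambda,k}$ and $\|v\|_{H^1(B_R)}\le C_R\|v\|_{\lambda,k}$.

(ii) If $|\lambda|+|k|\le N$, then
\begin{equation}\label{m}
c_N(\kappa^2+s+s^2+|\xi|^2)\le m(\xi)\le C_N(1+|\xi|^2).
\end{equation}
Hence $\kappa\|v\|\le C_N\|v\|_{\lambda,k}$, and for $(\lambda,k)\neq(0,0)$ the norm of $X$ is equivalent to that of $H^1$.
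\end{lem}

\begin{proof}
(i) Since $m\ge s+\xi_2^2$, the set $\{m<t\}$ has measure at most $4t^{3/2}$. So $m^{-1/2}$ is uniformly bounded in $L^{3,\infty}$, and $\hat v=m^{-1/2}(m^{1/2}\hat v)\in L^{6/5,2}$. The inequalities of H\"older and Hausdorff-Young in Lorentz spaces give \eqref{emb}.

(ii) We have $m\ge\max(\sigma,s)+|\xi|^2+k^2$. If $s\le2N$, then $s^2\le2Ns$; otherwise $s\le2|\xi_1|$. Thus $s^2\le C_Nm$, and $\tau^2\le2s^2+2\xi_1^2\le C_Nm$. The upper bound is clear.
\end{proof}

\subsection{A solenoidal cut off operator}\label{S2.2}

On a bounded Lipschitz domain $A\subset\R^2$, Bogovski\u{\i}'s operator $\mathbb B$ maps the $L^2$ functions of mean zero boundedly into $H^1_0(A)^2$, and $\Div\mathbb Bg=g$; see \cite[Sect.~III.3]{Gal}. We need a cut off which preserves $\Div_kv=0$ and stays bounded as $k\to0$.

Let $K\subset B_\rho$ and $A=B_{3\rho}\setminus\overline{B_\rho}$. Fix $\chi\in C_0^\infty(B_{3\rho})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{2\rho}$, and $\theta\in C_0^\infty(A)$ with $\int\theta=1$. For $\varphi\in X$ let $I=\int\chi\varphi_3\dx$. Since $\int\nabla\chi\cdot\varphi'\dx=ikI$, we may define
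$$Y\varphi=\big(\mathbb B(\nabla\chi\cdot\varphi'-ikI\theta),\ I\theta\big),\qquad Z\varphi=\chi\varphi-Y\varphi,\qquad T\varphi=\varphi-Z\varphi .$$
Then $\Div_kZ\varphi=0$, the field $Z\varphi$ is supported in $\overline{B_{3\rho}}$, and $Z\varphi=\varphi$ on $B_\rho$. Hence $T$ maps $X$ into $V$, and $Z$ maps $V$ into $V$. For $|\lambda|+|k|\le N$, Lemma \ref{L-emb} gives
\begin{equation}\label{cut}
\|Y\varphi\|_{H^1}\le C\|\varphi\|_{L^2(B_{3\rho})},\qquad\|Z\varphi\|_{H^1}+\|T\varphi\|_{\lambda,k}\le C\|\varphi\|_{\lambda,k},
\end{equation}
where $C$ depends only on $N$ and $\rho$.

\begin{lem}\label{L-dense}
Let $\cD_{k_0}$ be the set of $\varphi\in H^1_0(D)^3$ with bounded support such that $\Div_{k_0}\varphi=0$ and, if $k_0=0$, also $\int\varphi_3\dx=0$.

(i) $\cD_{k_0}$ is dense in $V_{\lambda,k_0}$.

(ii) For $\varphi\in\cD_{k_0}$ and $k$ near $k_0$ there are $\varphi^k\in H^1_0(D)^3$, supported in a fixed disc and continuous in $k$, such that $\Div_k\varphi^k=0$ and $\varphi^{k_0}=\varphi$.
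\end{lem}

\begin{proof}
(i) Fields with Fourier transform in $C_0^\infty(\R^2\setminus\{0\})$ are dense in $X$. Each of them has the form $\nabla_{k_0}\times\psi$ with a Schwartz field $\psi$. Cutting off $\psi$, we see that any $\varphi\in V$ is the limit in $X$ of compactly supported $\varphi_j\in X$. Then $Z\varphi+T\varphi_j\in V$ has bounded support and tends to $\varphi$. If $k_0=0$, the mean of the third component is removed by a multiple of $R^{-2}\theta(x/R)e_3$, which tends to $0$ in $H^1$ as $R\to\infty$.

(ii) For $k_0\ne0$ take $\varphi^k=(\varphi',k_0\varphi_3/k)$. For $k_0=0$ take $\varphi^k=\varphi-ik(\mathbb B\varphi_3,0)$, with $\mathbb B$ on $D\cap B_R$ and $R$ large.
\end{proof}

\subsection{The linearized operator and weak solutions}\label{S2.3}

{\bf Forms for fixed wavenumber:} On $X$ we define $a=a_0+b$ by
\begin{align*}
a_0(v,\varphi)&=\int(\lambda+i\xi_1+|\xi|^2+k^2)\,\hat v\cdot\overline{\hat\varphi}\,{\rm d}\xi,\\
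b(v,\varphi)&=-(W\otimes v+v\otimes W,\nabla_k\varphi).
\end{align*}
If $\varphi\in H^1$ has bounded support, then $a_0(v,\varphi)=\lambda(v,\varphi)+(\partial_1v,\varphi)+(\nabla_kv,\nabla_k\varphi)$. Both forms are bounded, since
\begin{equation}\label{b}
|b(v,\varphi)|\le2\|Wv\|\,\|\nabla_k\varphi\|.
\end{equation}
Condition (S) means that $v\in V_{\lambda,k}$ and $a(v,\varphi)=0$ for all $\varphi\in V_{\lambda,k}$ imply $v=0$. For a functional $f$, we denote by $\|f\|_{X^*}$ and $\|f\|_{V^*}$ the norms dual to $\|\cdot\|_{\lambda,k}$.

\begin{lem}\label{L-free}
(i) For $v\in X$ there holds $\|v\|_{\lambda,k}\le\sqrt2\,\|a_0(v,\cdot)\|_{X^*}$.

(ii) There is $N$, depending only on $\|W\|_\infty$, such that $\|v\|_{\lambda,k}^2\le8|a(v,v)|$ for $v\in V$ and $|\lambda|+|k|\ge N$.
\end{lem}

\begin{proof}
(i) The symbol $d$ of $a_0$ satisfies $|d|\ge m/\sqrt2$. Test with $\hat\varphi=d\hat v/|d|$.

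(ii) Let $Q=|\lambda|\|v\|^2+\|\nabla_kv\|^2$. The real and imaginary parts of $a_0(v,v)$ and \eqref{b} give
$$Q\le2|a(v,v)|+(1+4\|W\|_\infty)\|v\|\,\|\nabla_kv\| .$$
Moreover $\|v\|\|\nabla_kv\|\le(|\lambda|+k^2)^{-1/2}Q$. Thus $Q\le4|a(v,v)|$ and $\|v\|_{\lambda,k}^2\le2Q$ when $|\lambda|+k^2$ is large.
\end{proof}

\noindent
{\bf Weak solutions:} Let $\cV=\{v\in H^1_0(\Omega)^3:\Div v=0\}$, and let $\cH=L^2_\sigma(\Omega)$ be its closure in $L^2$. Define $L:\cV\to\cV^*$ by
$$\langle Lv,\varphi\rangle=(\nabla v,\nabla\varphi)+(\partial_1v,\varphi)-(W\otimes v+v\otimes W,\nabla\varphi).$$
Since $W$ is bounded, $L$ and $L^*$ satisfy G\aa rding's inequality. So for data in $\cH$ and forces in $L^2(0,T;\cV^*)$ the linear evolution problems have unique solutions in $C([0,T];\cH)\cap L^2(0,T;\cV)$. These obey the energy identity and the usual Gronwall bounds.

A \emph{weak solution} of \eqref{NS} is a real, weakly continuous $v:[0,\infty)\to\cH$ with $v(0)=v_0$ such that, for all $T>0$, $v\in L^2(0,T;\cV)$ and
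$$v_t+Lv=-\Div(v\otimes v)\quad\text{in }L^{4/3}(0,T;\cV^*).$$
It satisfies the \emph{strong energy inequality} if
\begin{equation}\label{SEI}
\|v(t)\|^2+2\int_{t_0}^t\|\nabla v\|^2\le\|v(t_0)\|^2+2\int_{t_0}^t(v\cdot\nabla v,W)
\end{equation}
for $t_0=0$ and for almost all $t_0>0$, and for all $t\ge t_0$.

\section{Main Results and Proofs}\label{S3}

\subsection{The far wake}\label{S3.1}

In this subsection there is no obstacle. Fix a smooth $\vartheta:\R\to[0,1]$ which vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. For $R\ge1$ put $w_R=\gamma\,\vartheta(x_1/R)\,G$. Replacing $W$ by $w_Re_1$ in $b$ gives the form
$$b_R(v,\varphi)=-(w_Rv,\partial_1\varphi)-(w_Rv,\nabla_k\varphi_1).$$
The norm $\|w_R\|_{3,\infty}$ does not tend to $0$ as $R\to\infty$. Nevertheless, on solenoidal fields only the part of the wake with $x_1\gtrsim\kappa^{-2}$ matters.

\begin{lem}\label{L-near}
Let $|\lambda|+|k|\le1$, $R\ge1$, $0<\delta\le1$, and let $\Sigma=\{x:\kappa^2x_1>\delta\}$. Then for $v\in X$
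$$\|b_R(v,\cdot)\|_{X^*}\le C\big(R^{-1/14}+\delta^{1/10}\big)\|v\|_{\lambda,k}+C\|\one_\Sigma Gv\|,$$
where $C$ depends only on $\gamma$.
\end{lem}

\begin{proof}
Let $\|v\|_{\lambda,k}=\|\varphi\|_{\lambda,k}=1$, $w=w_R$ and $\partial^\tau=\partial_1+i\tau$. Then
$$|b_R(v,\varphi)|\le2\sum_{l=1}^3|(wv_l,\partial^\tau\varphi_l)|+3\kappa\int|w||v||\varphi|\dx+\|wv_2\| .$$
We estimate the three terms in turn.

\emph{First term.} Write $\varphi=\varphi^\flat+\varphi^\sharp$, where $\hat\varphi^\flat$ is the restriction of $\hat\varphi$ to $\{s\le R^{-1/2}\}$. By \eqref{m},
$$\|\partial^\tau\varphi^\flat\|\le CR^{-1/4},\qquad\|\varphi^\sharp\|\le CR^{1/4},\qquad\|\partial^\tau v\|\le C .$$
Moreover $\|w\|_\infty\le CR^{-1/2}$ and $\|\partial_1w\|_3\le CR^{-1}$. Integrating by parts in the term with $\varphi^\sharp$, we get
$$|(wv_l,\partial^\tau\varphi_l)|\le\|wv\|\|\partial^\tau\varphi^\flat\|+\big(\|\partial_1w\|_3\|v\|_6+\|w\|_\infty\|\partial^\tau v\|\big)\|\varphi^\sharp\|\le CR^{-1/4}.$$

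\emph{Second term.} It is absent if $\kappa=0$. Otherwise \eqref{G} gives $\|G\|_{L^{3/2}(\Sigma^c)}=C\delta^{1/2}\kappa^{-1}$. We use $\|v\|_6\|\varphi\|_6\le C$ on $\Sigma^c$ and $\kappa\|\varphi\|\le C$ on $\Sigma$. The term is therefore at most $C\delta^{1/2}+C\|\one_\Sigma Gv\|$.

\emph{Third term.} It suffices to estimate $wv_2$ on $\Sigma^c$. The condition $\Div_kv=0$ implies $|\xi_2||\hat v_2|\le(s+2\kappa)|\hat v|$. Hence $v_2=f_1+f_2$, where
$$|\hat f_j|\le g_j|\hat v|,\qquad g_1=\min(1,s/|\xi_2|),\qquad g_2=\min(1,2\kappa/|\xi_2|).$$
For $2<p<\infty$ the inequalities of H\"older and Hausdorff-Young give
$$\|wf_j\|_{L^2(\Sigma^c)}\le\|w\|_{L^p(\Sigma^c)}\|g_jm^{-1/2}\|_p .$$
For $j=1$ take $p=7/2$. Integrating first in $\xi_2$ and using \eqref{m}, we obtain
$$\|g_1m^{-1/2}\|_{7/2}^{7/2}\le C\int_0^\infty s\,(s+s^2)^{-7/4}\ds<\infty,$$
while $\|w\|_{7/2}\le CR^{-1/14}$ by \eqref{G}. If $\kappa=0$, then $f_2=0$. Otherwise take $p=5/2$ for $j=2$. Then
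$$\|g_2m^{-1/2}\|_{5/2}^{5/2}\le C\kappa\int_0^\infty(\kappa^2+s)^{-5/4}\ds=C\kappa^{1/2},$$
while $\|w\|_{L^{5/2}(\Sigma^c)}\le C\delta^{1/10}\kappa^{-1/5}$. So $\|wv_2\|_{L^2(\Sigma^c)}\le C(R^{-1/14}+\delta^{1/10})$.
\end{proof}

The remaining part of the wake is controlled by a compactness argument on the scale $\kappa^{-2}$.

\begin{lem}\label{L-far}
Fix $R\ge1$. Let $(\lambda_n,k_n)\to(0,0)$ with $\kappa_n>0$, and let $v_n\in X_n=X_{\lambda_n,k_n}$ satisfy
$$\|v_n\|_{\lambda_n,k_n}\le1,\qquad\|(a_0+b_R)(v_n,\cdot)\|_{X_n^*}\to0 .$$
Then $\|\one_{\{\kappa_n^2x_1>\delta\}}Gv_n\|\to0$ for every $\delta>0$.
\end{lem}

\begin{proof}
It suffices to find, in any subsequence, a further subsequence for which the claim holds.

\emph{Step 1: Rescaling.} Let $y=(\kappa_n^2x_1,\kappa_nx_2)$, with dual variable $\eta$. Put
$$(S_n\psi)(x)=\kappa_n^{1/2}e^{-i\tau_nx_1}\psi(y),\qquad v_n=S_nu_n .$$
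Under $S_n$ the operator $\kappa_n^{-1}\nabla_{k_n}$ becomes the operator $\nabla^n$ with symbol $i\nu_n$, where
$$\nu_n(\eta)=(\kappa_n\eta_1-\tau_n/\kappa_n,\ \eta_2,\ k_n/\kappa_n).$$
With $\beta_n=\sigma_n/\kappa_n^2$ and $w^n(y)=\gamma\,\vartheta(y_1/(\kappa_n^2R))\,G(y)$, we find from \eqref{G} that
\begin{align}
\|S_n\psi\|_{\lambda_n,k_n}^2&=\int\big(|\beta_n+i\eta_1|+|\nu_n|^2\big)|\hat\psi|^2\,{\rm d}\eta,\label{resc1}\\
(a_0+b_R)(v_n,S_n\psi)&=\int\big(\beta_n+i\eta_1+|\nu_n|^2\big)\hat u_n\cdot\overline{\hat\psi}\,{\rm d}\eta-(F_n,\nabla^n\psi),\label{resc2}
\end{align}
where $F_n=w^n(e_1\otimes u_n+u_n\otimes e_1)$. By \eqref{m}, the weight in \eqref{resc1} is at least $c(1+|\eta_1|+\eta_2^2)$. Thus $(u_n)$ is bounded in $H^{1/2}(\R^2)$ and $(\partial_2u_n)$ is bounded in $L^2$. Also $\|Gu_n\|=\|Gv_n\|\le C$.

Along a subsequence, $u_n\to u$ weakly in $L^2$ and strongly in $L^2_{\rm loc}$, and
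$$F_n\rightharpoonup F=\gamma G(e_1\otimes u+u\otimes e_1)\quad\text{in }L^2 .$$
Moreover, locally uniformly,
$$\nu_n\to\nu=(\alpha_1,\eta_2,\alpha_3),\qquad\beta_n\to1-\alpha_1^2-\alpha_3^2\ge0$$
for some $\alpha_1,\alpha_3\in\R$. From $\nu_n\cdot\hat u_n=0$ we get
\begin{equation}\label{divlim}
i\alpha_1u_1+\partial_2u_2+i\alpha_3u_3=0 .
\end{equation}

\emph{Step 2: The limit equation.} Let $P(\nu)=I-\nu\otimes\nu/|\nu|^2$. Given a bounded $\hat\psi$ with compact support, put $\hat\psi_n=P(\nu_n)\hat\psi$. Then $S_n\psi_n$ is bounded in $X_n$, and $P(\nu_n)\to P(\nu)$ for $\eta_2\ne0$. We insert $\psi_n$ in \eqref{resc2} and pass to the limit by dominated convergence. The result is
$$(1+i\eta_1+\eta_2^2)\hat u=-P(\nu)\,(i\nu\cdot\hat F).$$
Since $\nu$ does not depend on $\eta_1$, this is a parabolic equation with time variable $y_1$. It shows that $\partial_1u\in L^2(\R;H^{-1}(\R))$, and we know that $u\in L^2(\R;H^1(\R))$. Let $|\cdot|_2$ be the $L^2$ norm in $y_2$. Then $|u(y_1)|_2^2$ is locally absolutely continuous, and by \eqref{divlim}
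$$\frac12\frac{\rm d}{{\rm d}y_1}|u|_2^2+|u|_2^2+|\partial_2u|_2^2=\Re\int_\R F:\overline{(i\alpha_1,\partial_2,i\alpha_3)\otimes u}\ {\rm d}y_2 .$$

\emph{Step 3: Forward uniqueness.} For $y_1<0$ the right-hand side vanishes. So $|u|_2^2$ is nonincreasing and integrable on $(-\infty,0)$, and therefore $u=0$ for $y_1\le0$. For $y_1>0$ the right-hand side is at most
$$Cy_1^{-1/2}|u|_2^2+C|Gu_2|_2|\partial_2u|_2 .$$
By \eqref{divlim}, $\sup_{y_2}|u_2|^2\le2|u_2|_2|\partial_2u_2|_2\le2|u|_2^2$. Hence \eqref{G} gives $|Gu_2|_2^2\le Cy_1^{-1/2}|u|_2^2$, and we arrive at
$$\frac{\rm d}{{\rm d}y_1}|u|_2^2\le Cy_1^{-1/2}|u|_2^2 .$$
The coefficient is integrable at $0$, whatever the size of $\gamma$. Gronwall's lemma yields $u=0$.

Thus $(u_n)$ is bounded in $L^2$ and tends to $0$ in $L^2_{\rm loc}$. The function $\one_{\{y_1>\delta\}}G$ is bounded and vanishes at infinity. Therefore $\|\one_{\{\kappa_n^2x_1>\delta\}}Gv_n\|=\|\one_{\{y_1>\delta\}}Gu_n\|\to0$.
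\end{proof}

\subsection{The variational inequality}\label{S3.2}

\begin{thm}\label{T-VI}
A physically reasonable flow satisfies {\rm(S)} if and only if there is $\Lambda_0$ such that
\begin{equation}\label{VI2}
\|v\|_{\lambda,k}\le\Lambda_0\|a(v,\cdot)\|_{V^*}\qquad\text{for all }\Re\lambda\ge0,\ k\in\R,\ v\in V_{\lambda,k}.
\end{equation}
\end{thm}

\begin{proof}
Clearly \eqref{VI2} implies (S). Assume that (S) holds and \eqref{VI2} fails. Then there are $(\lambda_n,k_n)$ and $v_n\in V_n=V_{\lambda_n,k_n}$ with
$$\|v_n\|_{\lambda_n,k_n}=1,\qquad\|a(v_n,\cdot)\|_{V_n^*}\to0 .$$
By Lemma \ref{L-free} (ii) the parameters are bounded, so we may assume that $(\lambda_n,k_n)\to(\lambda,k)$.

\emph{Step 1: Weak convergence to zero.} By Lemma \ref{L-emb} and its proof, a subsequence converges to some $v$ weakly in $H^1_{\rm loc}$, with $\hat v_n\rightharpoonup\hat v$ in $L^{6/5,2}$. Since $m_n\to m$ locally uniformly, $\|v\|_{\lambda,k}\le1$, and so $v\in V_{\lambda,k}$. For $\varphi\in\cD_k$ we test with the fields $\varphi^{k_n}$ of Lemma \ref{L-dense} and obtain $a(v,\varphi)=0$. By density and (S), $v=0$. Hence $v_n\to0$ in $L^2_{\rm loc}$.

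\emph{Step 2: Removing the obstacle.} Test with $Zv_n=\chi v_n-Yv_n\in V_n$. By \eqref{cut}, $a(v_n,Zv_n)\to0$ and $Yv_n\to0$ in $H^1$. Every term of $a(v_n,Zv_n)$ other than $\int\chi|\nabla v_n|^2\dx$ contains a factor which tends to $0$ in $L^2_{\rm loc}$. Thus this integral tends to $0$. As $\rho$ is arbitrary, $v_n\to0$ in $H^1_{\rm loc}$.

Now fix $\rho$ and write $\varphi\in X_n$ as $T\varphi+Z\varphi$. Then \eqref{cut} gives
\begin{equation}\label{whole}
\|a(v_n,\cdot)\|_{X_n^*}\le C\|a(v_n,\cdot)\|_{V_n^*}+C\|v_n\|_{H^1(B_{3\rho})}\to0 .
\end{equation}

\emph{Step 3: The case $(\lambda,k)\ne(0,0)$.} Here $(v_n)$ is bounded in $L^2$. Since $W$ is bounded and vanishes at infinity, $\|Wv_n\|\to0$. By \eqref{b} and \eqref{whole}, $\|a_0(v_n,\cdot)\|_{X_n^*}\to0$. This contradicts Lemma \ref{L-free} (i).

\emph{Step 4: The case $(\lambda,k)=(0,0)$.} Fix $R\geq1$ and $0<\delta\leq1$. By \eqref{W}, $W-w_Re_1\in L^3\cap L^\infty$. The sequence $(v_n)$ is bounded in $L^6$ and tends to $0$ in $L^2_{\rm loc}$, so $\|(W-w_Re_1)v_n\|\to0$. Hence \eqref{whole} yields
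$$\|(a_0+b_R)(v_n,\cdot)\|_{X_n^*}\to0 .$$
By Lemma \ref{L-far}, $\|\one_{\{\kappa_n^2x_1>\delta\}}Gv_n\|\to0$; for indices with $\kappa_n=0$ the set is empty. Lemmas \ref{L-free} (i) and \ref{L-near} now give
$$1\le\sqrt2\,\limsup_{n\to\infty}\|b_R(v_n,\cdot)\|_{X_n^*}\le C\big(R^{-1/14}+\delta^{1/10}\big).$$
Since $C$ is independent of $R$ and $\delta$, this is false for large $R$ and small $\delta$.
\end{proof}

Put $\cO_kv=(\nabla_kv,|W|v)$. By \eqref{emb} and \eqref{VI2}, condition (S) implies that there is $\Lambda$ such that, for all $\Re\lambda\ge0$, $k\in\R$, $v\in V_{\lambda,k}$ and $h\in L^2(D)$,
\begin{equation}\label{Lambda}
a(v,\varphi)=(h,\cO_k\varphi)\ \text{ for all }\varphi\in V_{\lambda,k}\quad\Longrightarrow\quad\|\cO_kv\|\le\Lambda\|h\| .
\end{equation}
In Subsects.~\ref{S3.3} and \ref{S3.4} we assume (S). The constants in the space-time estimates will depend only on $\Lambda$ and $\|W\|_\infty$. This is needed for Theorem \ref{T2}.

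\subsection{Space-time estimates of the linearized flow}\label{S3.3}

Define $\cO:\cV\to L^2(\Omega)^{12}$ by $\cO v=(\nabla v,|W|v)$. Its adjoint is $\cO^*(F,g)=-\Div F+|W|g$. We write $L^pL^2$ for $L^p(0,T;L^2(\Omega))$. All constants are independent of $T\le\infty$.

\begin{prop}\label{P-lin}
(i) Let $L^\sharp$ be $L$ or $L^*$. The solution of $v_t+L^\sharp v=\cO^*h$, $v(0)=v_0$, satisfies
\begin{equation}\label{lin}
\|v\|_{L^\infty L^2}+\|\cO v\|_{L^2L^2}\le C\big(\|v_0\|+\|h\|_{L^2L^2}\big).
\end{equation}

(ii) The solution of $\psi_t+L^*\psi=|W|g$, $\psi(0)=0$, has $\psi_t\in L^2L^2$, is continuous with values in $\cV$, and satisfies
\begin{equation}\label{adj}
\|\psi\|_{L^\infty L^2}+\|\nabla\psi\|_{L^4L^2}\le C\|g\|_{L^2L^2}.
\end{equation}
\end{prop}

\begin{proof}
(i) Let $\Re\lambda>0$, $v\in\cV$ and $(\lambda+L)v=f_0-\Div F$ with $f_0,F\in L^2(\Omega)$. Every element of $\cV^*$ has this form. Denote the Fourier transform in $z$ by a superscript $(k)$. For almost all $k$ we have $v^{(k)}\in V_{\lambda,k}$ and
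$$a(v^{(k)},\varphi)=(f_0^{(k)},\varphi)+(F^{(k)},\nabla_k\varphi)\quad\text{for all }\varphi\in V_{\lambda,k}.$$
Indeed, for $k\ne0$ the map $\varphi\mapsto(\varphi',\varphi_3/k)$ carries $V_{\lambda,1}$ onto $V_{\lambda,k}$. So it suffices to test with the images of a countable dense set, multiplied by functions of $k$.

By \eqref{VI2} and Plancherel's theorem, $\|v\|_\cV\le C(\lambda)\|(\lambda+L)v\|_{\cV^*}$, where $C(\lambda)$ is locally bounded in $\Re\lambda>0$. Since $\lambda+L$ is invertible for large real $\lambda$, the method of continuity shows that it is invertible in the whole half plane. In the same way \eqref{Lambda} gives
$$\|\cO(\lambda+L)^{-1}\cO^*\|\le\Lambda,\qquad\Re\lambda>0 .$$
Taking adjoints gives the same bound for $L^*$.

Let $v_0=0$, and extend $h$ by zero to $(0,\infty)$. For large $\Re\lambda$ the Laplace transform of $\cO v$ is $\cO(\lambda+L^\sharp)^{-1}\cO^*\tilde h(\lambda)$, where $\tilde h$ is the Laplace transform of $h$. This function belongs to the Hardy space $H^2$ of the right half plane. The Paley-Wiener theorem yields $\|\cO v\|_{L^2L^2}\le\Lambda\|h\|_{L^2L^2}$. For any data the energy identity implies
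\begin{equation}\label{en}
\frac12\frac{\rm d}{{\rm d}t}\|v\|^2\le\|\cO v\|^2+\|h\|\,\|\cO v\| .
\end{equation}
This proves \eqref{lin} for $v_0=0$.

Now let $h=0$ and $T<\infty$. Given $g\in L^2L^2$, let $\psi$ solve $-\psi_t+(L^\sharp)^*\psi=\cO^*g$, $\psi(T)=0$. By the case just proved,
$$\Big|\int_0^T(\cO v,g)\dt\Big|=|(v_0,\psi(0))|\le C\|v_0\|\,\|g\|_{L^2L^2}.$$
Hence $\|\cO v\|_{L^2L^2}\le C\|v_0\|$, and \eqref{en} completes the proof of \eqref{lin}.

(ii) Let $A$ be the Stokes operator, {\em i.e.}, the nonnegative self-adjoint operator in $\cH$ given by the form $(\nabla v,\nabla\varphi)$ on $\cV$. The definition of $L$ shows that
$$|\langle(L^*-A)\psi,\varphi\rangle|\le(1+2\|W\|_\infty)\|\nabla\psi\|\,\|\varphi\| .$$
By (i), therefore, $\psi_t+A\psi=f$ with $\|f\|_{L^2(0,T;\cH)}\le C\|g\|_{L^2L^2}$. The spectral theorem gives the stated regularity and $\|\nabla\psi\|_{L^\infty L^2}\le C\|g\|_{L^2L^2}$. Together with \eqref{lin} this implies \eqref{adj}.
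\end{proof}

\subsection{Nonlinear stability}\label{S3.4}

\begin{proof}[Proof of Theorem \ref{T1}]
We treat two situations together. In the first, $v$ is a weak solution satisfying \eqref{SEI}, and $\tilde v=v$. In the second, $v$ solves Leray's regularized problem, in which $\tilde v$ is the convolution of $v$ with a standard mollifier on $\R^3$. In both cases
\begin{equation}\label{reg}
v_t+Lv=-\Div(\tilde v\otimes v),\quad\Div\tilde v=0,\quad\|\tilde v\|\le\|v\|,\quad\|\nabla\tilde v\|\le\|\nabla v\| .
\end{equation}
In the regularized problem $\|\tilde v\|_\infty$ is bounded by a multiple of $\|v\|$. The contraction principle and Gronwall's lemma thus give a unique global solution, for which \eqref{SEI} is an equality. No constant below depends on the mollifier.

\emph{Step 1: Stability.} Put
$$\mathcal E(T)=\sup_{t\le T}\|v(t)\|^2+\int_0^T\|\nabla v\|^2\dt,\qquad\Phi(T)^2=\int_0^T\|Wv\|^2\dt .$$
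From \eqref{SEI} with $t_0=0$ we get
\begin{equation}\label{EPhi}
\mathcal E\le2\big(\|v_0\|^2+\Phi^2\big).
\end{equation}
To estimate $\Phi$, let $g\in L^2L^2$ and let $\psi$ solve $-\psi_t+L^*\psi=|W|g$, $\psi(T)=0$. By Proposition \ref{P-lin} (ii), $\psi$ is an admissible test function in \eqref{reg}. Hence
$$\int_0^T(|W|v,g)\dt=(v_0,\psi(0))+\int_0^T(\tilde v\otimes v,\nabla\psi)\dt .$$
Since $\|\tilde v\otimes v\|\le C\|v\|^{1/2}\|\nabla v\|^{3/2}$, we have $\|\tilde v\otimes v\|_{L^{4/3}L^2}\le C\mathcal E$. So \eqref{adj} yields $\Phi\le C_1(\|v_0\|+\mathcal E)$. With \eqref{EPhi} and $\|v_0\|\le1$ this becomes
$$\Phi\le3C_1\|v_0\|+2C_1\Phi^2 .$$
The function $\Phi$ is continuous and $\Phi(0)=0$. If $48C_1^2\|v_0\|\le1$, it follows that $\Phi(T)\le6C_1\|v_0\|$ for all $T$. Now \eqref{EPhi} gives \eqref{stab}.

After decreasing $\varepsilon$, we can repeat the argument from every $t_0$ which is admissible in \eqref{SEI}. Thus
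\begin{equation}\label{restart}
\sup_{t\ge t_0}\|v(t)\|^2+\int_{t_0}^\infty\|\nabla v\|^2\dt\le C\|v(t_0)\|^2\quad\text{for almost all }t_0>0 .
\end{equation}

\emph{Step 2: Long spanwise waves.} We use Schonbek's Fourier splitting \cite{Sch} in the variable $z$ only. Let $\Pi_\mu$ be the Fourier projection onto $|k|\le\mu$. It commutes with $L$, and
$$\|\Pi_\mu f\|^2\le C\mu\|f\|_{L^1(\R;L^2(D))}^2 .$$
Ladyzhenskaya's inequality in the plane and H\"older's inequality in $z$ give
$$\|\tilde v\otimes v\|_{L^1(\R;L^2(D))}\le C\|v\|\,\|\nabla v\| .$$
So $\|\Pi_\mu(\tilde v\otimes v)\|_{L^2L^2}^2\le C\mu\|v_0\|^4$ by \eqref{stab}. Apply $\Pi_\mu$ to \eqref{reg} and use \eqref{lin}. We obtain $\|\Pi_\mu v(t)\|^2\le C\omega(\mu)$ for all $t$, where
$$\omega(\mu)=\|\Pi_\mu v_0\|^2+\mu\|v_0\|^4 .$$
Consequently
\begin{equation}\label{split}
\|v(t)\|^2\le C\omega(\mu)+\mu^{-2}\|\nabla v(t)\|^2 .
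\end{equation}

\emph{Step 3: Decay.} Let $J(t)=\sup_{t'\ge t}\|v(t')\|^2$. By \eqref{restart}, $\int_t^\infty\|\nabla v\|^2\le CJ(t)$, and $J(2t)\le C\|v(t_0)\|^2$ for almost all $t_0\in(t,2t)$. Averaging \eqref{split} over $(t,2t)$ therefore gives
$$J(2t)\le C_2\omega(\mu)+C_2\mu^{-2}t^{-1}J(t).$$
The choice $\mu^2=2C_2/t$ leads to
$$J(2t)\le C_2\,\omega\big((2C_2/t)^{1/2}\big)+\tfrac12J(t).$$
Since $J\le C\|v_0\|^2$ and $\omega(\mu)\to0$ as $\mu\to0$, iteration bounds $J$ by a function which tends to $0$ and does not depend on the particular solution. If $v_0\in L^1(\R;L^2(D))$, then $\omega(\mu)=O(\mu)$. In this case $j(t)=t^{1/2}J(t)$ satisfies $j(2t)\le C+2^{-1/2}j(t)$, and so it is bounded. This proves (ii).

\emph{Step 4: Existence.} The regularized solutions are bounded in $L^\infty(0,T;\cH)\cap L^2(0,T;\cV)$, and their time derivatives are bounded in $L^{4/3}(0,T;\cV^*)$. Let the radius of the mollifier tend to $0$. By the standard compactness argument, a subsequence converges to a weak solution, strongly in $L^2_{\rm loc}(\overline\Omega\times[0,\infty))$ and weakly in $\cH$ at every time. The bounds of Steps 1 and 3 pass to the limit by lower semicontinuity. This proves (i).
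\end{proof}

\subsection{Applications}\label{S3.5}

We turn to small Reynolds numbers. Let $K=rK_0\subset B_1$, $\ell=|\log r|$, and let $U$ be the flow of Theorem \ref{T-steady} (ii). Until the end of the proof of Theorem \ref{T2}, constants depend only on $K_0$. The bound \eqref{FSbound} does not record that the wake is narrow, so we first improve it.

\begin{lem}\label{L-small}
For small $r$ there holds $\|W\|_\infty\le C$ and $\|W\|_{3,\infty}\le C/\ell$.
\end{lem}

\begin{proof}
Since $|x|\ge cr$ in $D$, \eqref{FSbound} gives the first bound, and also $\|W\|_{L^3(B_3)}\le C/\ell$. In the rest of this proof we regard $W$ as a plane vector field.

The flux of $W$ around $K$ vanishes, so $W=\nabla^\perp\Psi$ in $D$. Normalize $\Psi$ and the steady pressure $p_0$ to have mean zero on the annulus $2\le|x|\le3$. Interior estimates for the steady system and \eqref{FSbound} show that
$$|\Psi|+|W|+|\nabla W|+|p_0|\le C/\ell\quad\text{for }2\le|x|\le3 .$$
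Let $\zeta$ be smooth, with $\zeta=0$ on $B_2$ and $\zeta=1$ outside $B_3$. Then $\widetilde W=\nabla^\perp(\zeta\Psi)$ and $\zeta p_0$ solve the Oseen system in $\R^2$ with force $g-\Div F$. Here $F=\zeta W\otimes W$, and $g$ is supported in the annulus with $|g|\le C/\ell$. By \eqref{FSbound}, $\|F\|_p\le C_p/\ell$ for all $p>2$. Moreover
\begin{equation}\label{repr}
\widetilde W_a=\sum_bE_{ab}*g_b-\sum_{j,b}\partial_jE_{ab}*F_{jb}.
\end{equation}
Indeed, the difference of the two sides is a tempered solution of the homogeneous Oseen system, hence a polynomial. It lies in a finite sum of spaces $L^p$ with $p<\infty$, so it vanishes.

For $a=2$ the kernels $E_{11}$ and $\partial_2E_{11}$ do not occur. Young's inequality and \eqref{E} give $\|\widetilde W_2\|_{9/4}\le C/\ell$. Since $\|\zeta W_1\|_{9/2}\le C/\ell$ by \eqref{FSbound}, we obtain $\|F_{21}\|_{3/2}\le C/\ell$. The weak Young inequality then yields
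$$\|\partial_2E_{11}*F_{21}\|_3\le C\|\partial_2E_{11}\|_{3/2,\infty}\|F_{21}\|_{3/2}\le C/\ell .$$
All other terms of \eqref{repr} containing $F$ are estimated in $L^3$ by $L^{12/11}*L^{12/5}\subset L^3$. Finally $\|E*g\|_{3,\infty}\le C/\ell$. As $W=\widetilde W$ outside $B_3$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We show that \eqref{Lambda} holds for small $r$ with $\Lambda$ independent of $r$. Taking $h=0$ then gives (S). Let $v\in V_{\lambda,k}$ satisfy $a(v,\varphi)=(h,\cO_k\varphi)$ for all $\varphi\in V_{\lambda,k}$. By \eqref{emb} and Lemma \ref{L-small},
\begin{equation}\label{Wv}
\|W\varphi\|\le C\ell^{-1}\|\varphi\|_{\lambda,k},\qquad\|\cO_k\varphi\|\le C\|\varphi\|_{\lambda,k}\qquad(\varphi\in X).
\end{equation}
The number $N$ of Lemma \ref{L-free} (ii) can be chosen independent of $r$. For $|\lambda|+|k|\ge N$ that lemma and \eqref{Wv} prove the claim.

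Let $|\lambda|+|k|\le N$. The real part of the equation with $\varphi=v$ gives
$$\|\nabla_kv\|^2\le2\|Wv\|\|\nabla_kv\|+\|h\|\|\cO_kv\|,$$
and hence
\begin{equation}\label{small1}
\|\cO_kv\|^2\le5\|Wv\|^2+2\|h\|\,\|\cO_kv\| .
\end{equation}
Since $v=0$ on $B_{cr}$, integration along rays shows that $\|v\|_{H^1(B_3)}\le C\ell^{1/2}\|\nabla v\|$. Use the cut off operators with $\rho=1$. For $\varphi\in X$,
$$a_0(v,\varphi)=a_0(v,Z\varphi)-b(v,T\varphi)+(h,\cO_kT\varphi).$$
So Lemma \ref{L-free} (i), \eqref{cut} and \eqref{b} yield
$$\|v\|_{\lambda,k}\le C\big(\|v\|_{H^1(B_3)}+\|Wv\|+\|h\|\big)\le C\big(\ell^{1/2}\|\cO_kv\|+\|h\|\big).$$
By \eqref{Wv}, $\|Wv\|\le C\ell^{-1/2}\|\cO_kv\|+C\|h\|$. For large $\ell$ we insert this in \eqref{small1} and conclude that $\|\cO_kv\|\le C\|h\|$.

Thus Theorem \ref{T1} holds for $K=rK_0$ with $\varepsilon$ and $C$ independent of $r$. Perturbations of $U^r$ have the form $v^r(x,z,t)=rv(rx,rz,r^2t)$. This change of variables multiplies both sides of \eqref{stab} by $r^{-1}$. The condition $\|v_0\|\le\varepsilon$ therefore becomes $\|v_0^r\|^2\le\varepsilon^2/r$.
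\end{proof}

\begin{proof}[Proof of Proposition \ref{P-nec}]
Fix $v_0\in\cH$, and let $v^\epsilon$ be a weak solution with initial value $\epsilon v_0$ which satisfies \eqref{stab}. The fields $v^\epsilon/\epsilon$ are bounded in the energy class, and the nonlinear term in their equation is $O(\epsilon)$ in $L^{4/3}(0,T;\cV^*)$. So they converge weakly to the linear solution $e^{-tL}v_0$. It follows that
\begin{equation}\label{lin2}
\int_0^\infty\|\nabla e^{-tL}v_0\|^2\dt\le C\|v_0\|^2,
\end{equation}
and this extends to complex $v_0$.

Suppose that $\phi\ne0$ solves \eqref{EV} for $(\lambda,k_0)\ne(0,0)$ with $\Re\lambda\ge0$. By Lemma \ref{L-dense} there are $\phi_j\in\cD_{k_0}$ with $\phi_j\to\phi$ in $H^1$. As $k\to k_0$, weak $H^1$ limits of elements of $V_{\lambda,k}$ belong to $V_{\lambda,k_0}$, while $\phi_j^k\to\phi_j$ strongly. Hence
$$\limsup_{k\to k_0}\ \sup\big\{|a(\phi_j^k,\varphi)|:\ \varphi\in V_{\lambda,k},\ \|\varphi\|_{H^1}\le1\big\}\le C\|\phi_j-\phi\|_{H^1}.$$
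Define $v_j\in\cV$ by $v_j^{(k)}=\alpha_j(k)\phi_j^k$, where $\|\alpha_j\|_{L^2(\R)}=1$ and $\alpha_j$ is supported sufficiently close to $k_0$. Then
$$\|v_j\|\to\|\phi\|,\qquad\|\nabla v_j\|\to\|\nabla_{k_0}\phi\|>0,\qquad(\lambda+L)v_j\to0\ \text{ in }\cV^* .$$
Consequently $e^{\lambda t}v_j-e^{-tL}v_j\to0$ in $L^2(0,T;\cV)$ for each $T$. Now \eqref{lin2} gives $T\|\nabla_{k_0}\phi\|^2\le C\|\phi\|^2$ for all $T$, which is impossible.
\end{proof}

\end{document}
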